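\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{UNTWISTING SOME TWISTED HILBERT SPACES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of Morales and Su\'arez that the twisted Hilbert space $Z(\mathcal J)$ is asymptotically Hilbertian, fails the $E(n,n,K)$-property and the property $(H)$, and is not weak Hilbert. It rests on one pointwise inequality, which shows that on a finite dimensional subspace a Kalton--Peck map is close to multiplication by a fixed sequence. The same inequality proves their twisted Johnson--Szankowski theorem, with the bound holding in every dimension.
\end{abstract}

\maketitle

\section{Introduction}
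A Banach space is a twisted Hilbert space if it has a subspace such that both the subspace and the quotient are isomorphic to Hilbert spaces. Enflo, Lindenstrauss and Pisier \cite{ELP} and then Kalton and Peck \cite{KP} showed that such a space need not be Hilbertian. It can nevertheless come very close: Su\'arez \cite{S} found a nontrivial one that is weak Hilbert.

Morales and Su\'arez \cite{MS} separated several degrees of closeness. Their Theorem 1 says that the derived space $Z(\mathcal J)$ of a suitable $\mathcal J=\ell_2(\ell_{p_m}^{k_m})$ is asymptotically Hilbertian, has neither the $E(n,n,K)$-property nor the property $(H)$, and is not weak Hilbert. Their Proposition 10 is a twisted form of a theorem of Johnson and Szankowski \cite{JS}: there are twisted Hilbert spaces, not asymptotically Hilbertian, whose $n$-dimensional subspaces move away from $\ell_2^n$ arbitrarily slowly. We reprove both results.

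In \cite{MS} the distance to $\ell_2^n$ is bounded indirectly. The type $2$ constants of a space and of its dual are carried to the derived space by a result of \cite{S}. Self-duality of the derived space turns them into cotype constants, and theorems of Tomczak-Jaegermann and Kwapie\'n turn these into distances. The second result also needs the Orlicz space of \cite{JS} and Kalton's uniqueness theorem for centralizers.

None of these tools is used here, because the isomorphism can be written down. It is $(x,y)\mapsto(x-by,y)$, where the sequence $b$ is read off the diagonal of an orthogonal projection. The estimate required is Lemma \ref{key}.

The weight that defines $b$ is the one in Lewis's change of density \cite{L}. The closest argument we know is that of de Rancourt and Kurka \cite[Lemma 3.2]{RK}. They build a Euclidean norm on a subspace of a Musielak--Orlicz space by freezing the Orlicz functions at one vector that dominates the subspace, and go on to find asymptotically Hilbertian subspaces inside the Kalton--Peck spaces. We freeze the centralizer instead, which controls all the subspaces of the twisted sum. The lower estimate in Claim B below is the computation of \cite{MS}, and the norm in Lemma \ref{norm} comes from the duality inequality of \cite{KP}.

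Section \ref{back} fixes the definitions, and Sections \ref{first} and \ref{second} prove the two results. Section \ref{third}, on which they do not depend, uses the same weight to bound distances in other derived spaces, such as the space $Z(\mathcal T_s^2)$ of \cite{MS}. The Schreier example of that paper and its non-isomorphism results are not revisited.

\section{Background}\label{back}
Scalars are complex, $\omega$ is the space of all sequences and $c_{00}$ that of the finitely supported ones. Sequences are multiplied coordinatewise, and $\|\cdot\|$ applied to a sequence is the $\ell_2$ norm. We write $d_E$ for the Banach--Mazur distance from $E$ to $\ell_2^{\dim E}$, and $d_n(X)$ for the supremum of $d_E$ over $E\subseteq X$ with $\dim E\le n$. By the parallelogram law, for $z_1,\dots,z_n\in E$ and random signs $\theta_k$,
\begin{equation}\label{par}
d_E^{-2}\sum\|z_k\|_E^2\le\mathbb E\Big\|\sum\theta_kz_k\Big\|_E^2\le d_E^2\sum\|z_k\|_E^2.
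\end{equation}

\subsection{Hilbert-like properties}
A space $X$ is \emph{asymptotically Hilbertian} if for some $C$ and every $n$ it has a closed finite codimensional subspace $Y$ with $d_n(Y)\le C$.

It has the \emph{property $(H)$} if every normalized $\lambda$-unconditional sequence $u_1,\dots,u_n$ satisfies $K^{-1}\sqrt n\le\|\sum u_j\|_X\le K\sqrt n$, with $K$ depending only on $\lambda$.

It is \emph{weak Hilbert} if for some $\delta,C>0$ every finite dimensional $E\subseteq X$ contains a subspace $F$ that is $C$-complemented in $X$ and has $\dim F\ge\delta\dim E$ and $d_F\le C$. Weak Hilbert spaces have the property $(H)$ \cite[Proposition 14.2]{P}.

A basis has the \emph{$E(n,n,K)$-property} \cite{NT} if one can delete $n$ of its vectors so that any $n$ or fewer of the others are $K$-equivalent to an orthonormal system. It \emph{fails} the property if no $K$ works for all $n$.

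\subsection{Derived spaces and centralizers}
Let $X$ be a space with a normalized $1$-unconditional basis, and view $X$ and $X^*$ inside $\omega$. Consider the $\omega$-valued functions $F$ on the strip $0\le\operatorname{Re}z\le1$ whose coordinates are bounded, continuous, and analytic in the interior. Let $\mathcal F$ consist of those for which $t\mapsto F(it)\in X$ and $t\mapsto F(1+it)\in X^*$ are bounded and continuous, and let $\|F\|_{\mathcal F}$ be the larger of the two suprema. The \emph{derived space} $Z(X)$ consists of the pairs $(F'(\frac12),F(\frac12))$ with $F\in\mathcal F$, normed by
$$\|(x,y)\|_Z=\inf\{\|F\|_{\mathcal F}:F'(\tfrac12)=x,\ F(\tfrac12)=y\}.$$
Its natural basis is $(e_1,0),(0,e_1),(e_2,0),(0,e_2),\dots$

We use two standard facts \cite{KM}. First, the three lines lemma applied to $\sum_{j\le N}F_j(z)\overline{F_j(1-\bar z)}$ gives
\begin{equation}\label{three}
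\|F(\tfrac12)\|\le\|F\|_{\mathcal F}.
\end{equation}
Second, $\chi(z)=\tan\frac\pi2(z-\frac12)$ maps the open strip conformally onto the disc, with $\chi(\frac12)=0$ and $\chi'(\frac12)=\frac\pi2$. Multiplication by $\chi$ is therefore an isometry of $\mathcal F$ onto $\{F\in\mathcal F:F(\frac12)=0\}$.

For a map $\Omega:\ell_2\to\omega$ and $(x,y)\in\omega\times\ell_2$, put
$$\|(x,y)\|_\Omega=\big(\|x-\Omega y\|^2+\|y\|^2\big)^{1/2}\in[0,\infty].$$
We say that a Banach space $Z$ is \emph{given by $\Omega$ with constant $\kappa$} if it consists of the pairs for which this is finite and $\kappa^{-1}\|\cdot\|_\Omega\le\|\cdot\|_Z\le\kappa\|\cdot\|_\Omega$. The usual splitting criterion \cite{KP} takes the following form.

\begin{lemma}\label{split}
Let $Z$ be given by $\Omega$ with constant $\kappa$, and let $E\subseteq Z$ be finite dimensional. If $b\in\omega$ satisfies $\|\Omega y-by\|\le D\|y\|$ for all $(x,y)\in E$, then $d_E\le\kappa^2(1+D)^2$.
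\end{lemma}
\begin{proof}
The map $T(x,y)=(x-by,y)$ is linear from $E$ into $\ell_2\oplus_2\ell_2$. The numbers $\|T(x,y)\|$ and $\|(x,y)\|_\Omega$ are both at least $\|y\|$ and differ by at most $D\|y\|$. Hence each is at most $1+D$ times the other.
\end{proof}

Let $\Phi_\lambda$ be the set of nondecreasing, concave, $\lambda$-Lipschitz functions $\phi$ on $[0,\infty)$ with $\phi(0)=0$. Such functions are subadditive. The \emph{Kalton--Peck map} of $\phi$ is the homogeneous map $\Omega_\phi:\ell_2\to\omega$ defined by
$$(\Omega_\phi y)_j=y_j\,\phi\Big(\log\frac{\|y\|}{|y_j|}\Big),$$
with value $0$ where $y_j=0$.

\section{An asymptotically Hilbertian space without the property $(H)$}\label{first}
We begin with the inequality behind both theorems.

\begin{lemma}\label{key}
Let $\phi\in\Phi_\lambda$ and let $H\subseteq\ell_2$ be a subspace of dimension at most $n$. There is $b\in\omega$ such that
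$$\|\Omega_\phi y-by\|\le\big(\phi(\log\sqrt n)+\lambda\big)\|y\|,\qquad y\in H.$$
\end{lemma}
\begin{proof}
Let $P$ be the orthogonal projection onto $H$ and put $w_j=\|Pe_j\|\le1$. Then $\|w\|^2=\operatorname{tr}P\le n$. Put $b_j=\phi(\log(1/w_j))$, with $b_j=0$ if $w_j=0$.

Let $y\in H$ have norm one, so that $|y_j|=|(y\,|\,Pe_j)|\le w_j$. If $y_j\ne0$, then subadditivity, the inequality $\log t\le\log\sqrt n+t/\sqrt n$ and the Lipschitz condition give
$$0\le\phi\Big(\log\frac1{|y_j|}\Big)-b_j\le\phi\Big(\log\frac{w_j}{|y_j|}\Big)\le\phi(\log\sqrt n)+\frac{\lambda w_j}{\sqrt n\,|y_j|}.$$
Multiply by $|y_j|$ and take $\ell_2$ norms.
\end{proof}

We now recall the space of \cite{MS}. Split $\mathbb N$ into consecutive intervals $I_m$ of length $k_m=2^{m+1}$, and let
$$\varepsilon_m=\min\Big\{\frac12,\frac1{\sqrt m}\Big\},\qquad\frac1{p_m}=\frac12+\varepsilon_m,\qquad\mathcal J=\Big(\bigoplus_{m\ge1}\ell_{p_m}(I_m)\Big)_2.$$
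The minimum only serves to keep $p_m\ge1$ for $m\le3$. Other norms on these three blocks would give an equivalent norm on $Z(\mathcal J)$.

Write $y^m=y1_{I_m}$. The space $Z(\mathcal J)$ is given, with constant $4$, by
\begin{equation}\label{omega}
\Omega y=\sum_m\Omega_{\phi_m}(y^m),\qquad\phi_m(t)=4\varepsilon_mt.
\end{equation}
This is the standard description of a derived space \cite{KM}, also used in \cite{MS}, and we verify it for completeness. For $y\in\ell_2$ let
$$F_y(z)_j=y_j\big(\|y^m\|/|y_j|\big)^{4\varepsilon_m(z-1/2)},\qquad j\in I_m,$$
with value $0$ where $y_j=0$. On each boundary line the $m$-th block of $F_y$ has norm $\|y^m\|$, in $\ell_{p_m}$ and in $\ell_{p_m^*}$ respectively. So $F_y\in\mathcal F$ and $\|F_y\|_{\mathcal F}=\|y\|$, while $F_y(\frac12)=y$ and $F_y'(\frac12)=\Omega y$. If $F$ represents $(x,y)$, then \eqref{three} applied to $F$ and to $(F-F_y)/\chi$ gives $\|y\|\le\|F\|_{\mathcal F}$ and $\|x-\Omega y\|\le\pi\|F\|_{\mathcal F}$. Conversely, if $\|(x,y)\|_\Omega<\infty$, then $F_y+\frac2\pi\chi F_{x-\Omega y}$ represents $(x,y)$ and has norm at most $2\|(x,y)\|_\Omega$.

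\begin{theorem}[{\cite[Theorem 1]{MS}}]\label{main}
The twisted Hilbert space $Z(\mathcal J)$ is asymptotically Hilbertian. Its natural basis fails the $E(n,n,K)$-property, and the space fails the property $(H)$ and is not weak Hilbert.
\end{theorem}
\begin{proof}
Let $Z_M$ be the closed finite codimensional subspace of the pairs that vanish on $I_m$ for all $m<M$.

\medskip\noindent\textbf{Claim A:} For all $n$ and $M$,
$$d_n(Z_M)\le16\Big(1+\frac{4+2\log n}{\sqrt M}\Big)^2.$$

Let $E\subseteq Z_M$ with $\dim E\le n$. For each $m\ge M$, apply Lemma \ref{key} to $\phi_m\in\Phi_{4\varepsilon_m}$ and $H=\{y^m:(x,y)\in E\}$, and let $b$ agree on $I_m$ with the sequence obtained. Put $b=0$ on the earlier blocks. For $(x,y)\in E$ and $m\ge M$,
$$\|\Omega_{\phi_m}(y^m)-by^m\|\le4\varepsilon_m(\log\sqrt n+1)\|y^m\|\le\frac{4+2\log n}{\sqrt M}\,\|y^m\|.$$
Square, sum over $m$ and apply Lemma \ref{split} to get the claim.

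In particular $d_n(Z_M)\le64$ once $M\ge(4+2\log n)^2$, so $Z(\mathcal J)$ is asymptotically Hilbertian.

\medskip\noindent\textbf{Claim B:} The vectors $u_j=(0,e_j)$ are normalized and $1$-unconditional. If $m\ge4$, $A\subseteq I_m$ and $|A|\ge2^m$, then
\begin{equation}\label{flat}
\Big\|\sum_{j\in A}u_j\Big\|_Z\ge\frac{\sqrt m}{4}\sqrt{|A|}.
\end{equation}

The constant function $e_j$ and \eqref{three} give $\|u_j\|_Z=1$. Unconditionality holds because unimodular sequences act isometrically on $\mathcal F$. Finally, \eqref{omega} gives $\Omega1_A=\frac{2\log|A|}{\sqrt m}\,1_A$, and this coefficient is at least $\sqrt m$. This proves the claim.

\medskip
By Claim B the space fails $(H)$, so it is not weak Hilbert. Deleting $2^m$ vectors of the basis leaves at least $2^m$ of the $u_j$ with $j\in I_m$. By \eqref{flat}, the $E(2^m,2^m,K)$-property then forces $K\ge\sqrt m/4$.
\end{proof}

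\begin{remark}
The only result from local theory quoted above is that weak Hilbert spaces have $(H)$. In the present case it can be replaced by the usual trace argument. Let $U=[u_j]_{j\in I_m}$, $k=k_m$ and $s=\|\sum_{j\in I_m}u_j\|_Z$. Signs and permutations of $I_m$ act isometrically on $U$. Averaging over permutations therefore gives $\|\sum\theta_ju_j^*\|_{U^*}\le k/s$ for the coordinate functionals $u_j^*$. If $Z(\mathcal J)$ were weak Hilbert, there would be a projection $R$ on $U$ of norm at most $C$ and rank at least $\delta k$, whose range $F$ has $d_F\le C$. By \eqref{par},
$$\delta k\le\operatorname{tr}R=\mathbb E\Big\langle\sum\theta_ju_j^*,\sum\theta_jRu_j\Big\rangle\le\frac ks\,C^2\sqrt k,$$
which contradicts \eqref{flat} for large $m$.
\end{remark}

\section{A twisted Johnson--Szankowski space}\label{second}
The example will be a Kalton--Peck space with a slowly growing $\phi$. To control small dimensions as well, we need a norm that is very close to $\|\cdot\|_{\Omega_\phi}$.

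\begin{lemma}\label{norm}
For every $\phi\in\Phi_\lambda$ there is a twisted Hilbert space $Z_2(\phi)$ given by $\Omega_\phi$ with constant $1+\lambda$.
\end{lemma}
\begin{proof}
Write $\Omega=\Omega_\phi$ and $\langle x,v\rangle=\sum x_jv_j$. Since $st\,|\log(s/t)|\le(s^2+t^2)/e$ for $s,t>0$, unit vectors $y\in\ell_2$ and $v\in c_{00}$ satisfy
\begin{equation}\label{dual}
|\langle\Omega y,v\rangle-\langle y,\Omega v\rangle|\le\lambda\sum_{y_jv_j\ne0}|y_jv_j|\,\Big|\log\frac{|v_j|}{|y_j|}\Big|\le\lambda.
\end{equation}
For $(x,y)\in\omega\times\ell_2$ define
$$\|(x,y)\|_Z=\sup|\langle x,v\rangle+\langle y,u-\Omega v\rangle|,$$
where $u,v\in c_{00}$ and $\|u\|^2+\|v\|^2\le1$. This is a supremum of moduli of linear functionals, so it is a seminorm on the vector space $Z_2(\phi)$ where it is finite. Taking $v=0$ shows that it is at least $\|y\|$.

The supremum of $|\langle x-\Omega y,v\rangle+\langle y,u\rangle|$ over the same $u,v$ is $\|(x,y)\|_\Omega$, which is also at least $\|y\|$. By \eqref{dual} and homogeneity, the two suprema are finite together and differ by at most $\lambda\|y\|$. Hence each is at most $1+\lambda$ times the other.

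The map $(x,y)\mapsto y$ onto $\ell_2$ is bounded, has the bounded section $y\mapsto(\Omega y,y)$, and has kernel isometric to $\ell_2$. So $Z_2(\phi)$ is complete and is a twisted Hilbert space.
\end{proof}

The next statement is \cite[Proposition 10]{MS}, where the bound is proved for large $n$.

\begin{theorem}\label{slow}
Let $1<\delta_n\to\infty$. There is a twisted Hilbert space $Z$ that is not asymptotically Hilbertian and satisfies $d_n(Z)\le\delta_n$ for every $n$.
\end{theorem}
\begin{proof}
For $\phi\in\Phi_\lambda$ and $Z=Z_2(\phi)$, Lemmas \ref{split}, \ref{key} and \ref{norm} give
$$d_n(Z)\le\big(1+\lambda+\phi(\log\sqrt n)\big)^4.$$
Put $\eta_n=\delta_n^{1/4}-1$ and $\lambda=\frac13\inf_n\eta_n>0$. The theorem follows from two claims.

\medskip\noindent\textbf{Claim C:} Some unbounded $\phi\in\Phi_\lambda$ has $\lambda+\phi(\log\sqrt n)\le\eta_n$ for all $n$.

Set $T_0=1$. For $k\ge1$ choose $T_k\ge2T_{k-1}$ so large that $\eta_n\ge(k+3)\lambda$ whenever $\log\sqrt n>T_k$. The function
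$$\phi(t)=\lambda\sum_{k\ge1}\min\{1,t/T_k\}$$
is unbounded and lies in $\Phi_\lambda$. If exactly $k\ge0$ of the numbers $T_1,T_2,\dots$ are less than $\log\sqrt n$, then $\phi(\log\sqrt n)\le(k+2)\lambda\le\eta_n-\lambda$.

\medskip\noindent\textbf{Claim D:} If $\phi$ is unbounded, then $Z$ is not asymptotically Hilbertian.

Fix $n$ and a closed finite codimensional subspace $Y$. The vectors $(0,e_j)$ have norm at most $1+\lambda$, so their images in $Z/Y$ have a convergent subsequence. Hence there are $2n$ distinct indices $i_k,j_k$ and vectors $z_k\in Y$ with
$$\|z_k-(0,e_{i_k}-e_{j_k})\|_Z\le1/n,\qquad k=1,\dots,n.$$
In particular $\|z_k\|_Z\le3+2\lambda$. For any signs, $y=\sum\theta_k(e_{i_k}-e_{j_k})$ satisfies $\Omega_\phi y=\phi(\log\sqrt{2n})\,y$. So \eqref{par} gives
$$\frac{\sqrt{2n}\,\phi(\log\sqrt{2n})}{1+\lambda}-1\le\min_\theta\Big\|\sum\theta_kz_k\Big\|_Z\le(3+2\lambda)\sqrt n\;d_n(Y).$$
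Thus $d_n(Y)\to\infty$ uniformly in $Y$.
\end{proof}

By \cite[Theorem 2.1]{JS}, there is a sequence $1<\delta_n\to\infty$ such that, whenever $d_n(X)\le\delta_n$ for all $n$, every subspace of $X$ has the approximation property. For that sequence Theorem \ref{slow} gives, as in \cite{MS}, a twisted Hilbert space with the hereditary approximation property that is not asymptotically Hilbertian.

\section{A bound for other derived spaces}\label{third}
When no formula for the centralizer is available, the weight $w$ can be combined with the classical reduction to disjointly supported vectors. Let $X$ be as in Section \ref{back}, and suppose that $(X,X^*)_{1/2}=\ell_2$ isometrically, that is, $\|y\|=\inf\{\|F\|_{\mathcal F}:F(\frac12)=y\}$ for $y\in\ell_2$. If the two norms are merely equivalent, only the constant below changes.

\begin{proposition}\label{general}
With $N=(9n)^n$, we have $d_n(Z(X))\le19\,d_N(X)$.
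\end{proposition}
\begin{proof}
Put $D=d_N(X)$. By \eqref{par} and unconditionality, any $N$ disjointly supported vectors of $X$ satisfy upper and lower $\ell_2$-estimates with constant $D$. By duality, the lower estimate in $X$ gives the upper estimate in $X^*$.

Let $E\subseteq Z(X)$ with $\dim E\le n$, let $H=\{y:(x,y)\in E\}$, and take $P$ and $w$ as in Lemma \ref{key}. For $w_j\ne0$ put $g_j=Pe_j/w_j$, so that $y_j/w_j=(y\,|\,g_j)$ for $y\in H$. The unit sphere of $H$ has a $1/\sqrt n$-net with at most $(1+2\sqrt n)^{2n}\le N$ points. Hence the support of $w$ splits into at most $N$ nonempty sets $A_k$, on each of which $\|g_i-g_j\|\le2/\sqrt n$.

Choose $G_k\in\mathcal F$ with $G_k(\frac12)=w1_{A_k}$ and $\|G_k\|_{\mathcal F}\le2\|w1_{A_k}\|$. The formula
$$\Lambda y=\sum_k\frac yw\,1_{A_k}G_k$$
defines a linear map $H\to\mathcal F$ with $(\Lambda y)(\frac12)=y$. If $M_k=\sup_{j\in A_k}|y_j|/w_j$, then $M_kw_j\le|y_j|+2\|y\|w_j/\sqrt n$ for $j\in A_k$. Therefore
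$$\|\Lambda y\|_{\mathcal F}\le2D\Big(\sum_kM_k^2\|w1_{A_k}\|^2\Big)^{1/2}\le6D\|y\|.$$
So the linear map $Ly=(\Lambda y)'(\frac12)$ satisfies $\|(Ly,y)\|_Z\le6D\|y\|$. Division by $\chi$ shows that $\|(x,0)\|_Z=\frac2\pi\|x\|$. Together with \eqref{three}, this gives for $(x,y)\in E$
$$\|(x,y)\|_Z\le\tfrac2\pi\|x-Ly\|+6D\|y\|\le13D\,\|(x,y)\|_Z.$$
The middle norm is $\sqrt2$-equivalent to a Euclidean one, and $13\sqrt2<19$.
\end{proof}

Let $\alpha$ be the inverse Ackermann function. Since $\alpha((9n)^n)\le\alpha(n)+O(1)$, a bound $d_n(X)\le2^{O(\alpha(n))}$ passes from $X$ to $Z(X)$. This replaces the passage from $\mathcal T_s^2$ to $Z(\mathcal T_s^2)$ in \cite[Proposition 8]{MS}. The bound for $\mathcal T_s^2$ itself, which Morales and Su\'arez extract from \cite{CN}, is not reproved here.

\end{document}
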